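\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assum}{Condition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\Ex}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\cO}{\mathcal O}
\newcommand{\tO}{\widetilde{\mathcal O}}
\newcommand{\cP}{\mathcal P}

\title[Smooth spectral statistics by conditioning]{Smooth spectral statistics of random Schr\"odinger operators near Anosov energy levels: a proof by conditioning}
\author{Claude}
\date{Autonomous unpublished manuscript}

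\begin{document}

\begin{abstract}
Moy recently proved that, for most realizations of a small random perturbation of a semiclassical Schr\"odinger operator on a surface, the smoothed counting function near an Anosov energy level fluctuates like the Gaussian field predicted by random matrix theory. We give a short proof of this theorem, in the whole range of parameters, starting from the same trace formula. Once the few random variables shared by two periodic orbits are frozen, the sum over orbits has independent terms. One integration by parts and one covariance computation then replace the method of moments, for the orthogonal and unitary classes at once.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

According to a conjecture of Bohigas, Giannoni and Schmit \cite{BGS}, the eigenvalues of a generic quantum system with a chaotic classical limit fluctuate like those of a large random matrix. The relevant ensemble is the orthogonal one (GOE) if the system is invariant under time reversal, and the unitary one (GUE) if it is not. Berry's explanation \cite{Berry} goes through the Gutzwiller trace formula, and supposes that unrelated periodic orbits do not interfere.

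Moy \cite{Moy} recently established a mesoscopic form of the conjecture for most realizations of a random Schr\"odinger operator, in a model due to Ingremeau and Vogel \cite{IV}. His proof, the only one we know, computes all the moments of the sum over periodic orbits. We show here that two moments are enough.

\subsection{Spectral fluctuations}

Let $M$ be a closed connected surface with a smooth volume form. Distances are measured with an auxiliary Riemannian metric. Fix an energy $E$ and a real function $f\neq0$ whose Fourier transform $\widehat f(t)=\frac1{2\pi}\int \ee^{-\ii t s}f(s)\dd s$ is smooth and supported in $[-1,1]$. The random operator $P_h^\omega$ is described in \S\ref{subsec: model}.

\begin{defi}[Counting function and limit fields]\label{defi: counting}
Let $L,\Lambda\ge1$, and let $\lambda$ be uniformly distributed on $[-\Lambda,\Lambda]$. For $\mu\in\R$, put
\[N(\omega,\mu):=\operatorname{Tr}f\Big(\frac Lh(P_h^\omega-E)-\mu\Big),\qquad \widetilde N(\omega,\mu):=N(\omega,\mu)-\Ex_\lambda[N(\omega,\lambda)].\]
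We write $\mathfrak f$ for the centered smooth Gaussian field on $\R$ with covariance
\[K(\mu,\mu'):=\nu\int_0^{\infty}t|\widehat f(t)|^2\cos(t(\mu-\mu'))\,\dd t,\]
where $\nu=4$ for GOE and $\nu=2$ for GUE. Its variance is $\Sigma^2:=K(0,0)$.
\end{defi}

Thus $N(\omega,\lambda)$ counts the eigenvalues in a window of width $\eta=h/L$, whose center is uniform in $[E-\delta E,E+\delta E]$, with $\delta E=\Lambda\eta$.

\subsection{Description of the random operator}\label{subsec: model}

The four conditions below are those of \cite{Moy}. Let $\iota(x,\xi)=(x,-\xi)$. The class $S^m_\beta$ consists of the symbols on $T^*M$ whose derivatives $\partial_x^a\partial_\xi^b$ are $\cO(h^{-\beta(|a|+|b|)}\langle\xi\rangle^{m-|b|})$. Integrals of functions along orbits are taken with respect to time.

\begin{assum}\label{cond: convex}
The symbol $p\in S_0^m$, $m>0$, is real, elliptic and independent of $h$. It satisfies $\nabla_\xi^2p>0$ and $p\circ\iota=p$.
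\end{assum}

\begin{assum}\label{cond: anosov}
The value $E$ is regular, and the Hamiltonian flow $\Phi^t$ of $p$ is Anosov on $\Sigma_E:=p^{-1}(E)$.
\end{assum}

\begin{assum}\label{cond: exponents}
The exponents $\alpha,\beta$ satisfy $0<\beta<\min(\alpha/2,2-2\alpha)$.
\end{assum}

\begin{assum}\label{cond: bumps}
Real symbols $p_{\delta,\omega}$ and $r_{\delta,\omega}$ are given for $\delta\in[0,h^\alpha]$ and $\omega\in\Omega_h:=[-1,1]^{J_h}$, the first being smooth in $\delta$ and $C^1$ in $\omega$. The following properties hold uniformly in $h,\delta,\omega$ and $j\in J_h$.
\begin{enumerate}
\item $p_{0,\omega}=p$, and both $\partial_\delta^kp_{\delta,\omega}$ and $\partial_\delta^k\partial_{\omega_j}p_{\delta,\omega}$ lie in $S^m_\beta$ for each $k\ge1$.
\item $\partial_\delta p_{\delta,\omega}|_{\delta=0}=q_\omega:=\sum_j\omega_jq_j$, with $q_j\in S^m_\beta$.
\item $\partial_{\omega_j}p_{\delta,\omega}$ is supported above a ball $B(x_j,h^\beta)\subset M$, and these balls have bounded overlap.
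\item For some $c_0,T_0,\mathfrak c_0>0$, all periodic orbits $\gamma\subset\Sigma_E$ with period $T_\gamma\in[T_0,\mathfrak c_0|\log h|]$ satisfy
\begin{equation}\label{eq: cover}\sum_j\Big|\int_\gamma q_j\Big|\ge c_0T_\gamma.\end{equation}
\item $r_{\delta,\omega}\in h^{2-2\beta}S^m_\beta$.
\end{enumerate}
\end{assum}

The coordinates $\omega_j$ are independent, with a common density $\psi\in C^2_{\rm comp}((-1,1))$. We set $p_\omega:=p_{h^\alpha,\omega}$, and let $P_h^\omega$ be the Weyl quantization of $p_\omega+r_{h^\alpha,\omega}$, as defined in \cite{MoyTrace}. The basic example is $h^2\Delta_g+V+h^\alpha\sum_j\omega_jq_j(x)$.

\begin{defi}[Symmetry classes]\label{defi: symmetry}
Time reversal symmetry is \emph{preserved} if $p_\omega\circ\iota-p_\omega=o(h/|\log h|)$ on a neighborhood of $\Sigma_E$, uniformly in $\omega$. It is \emph{strongly broken} if the orbits in \eqref{eq: cover} also satisfy
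\begin{equation}\label{eq: broken}\sum_j\Big|\int_\gamma(q_j-q_j\circ\iota)\Big|\ge c_0T_\gamma.\end{equation}
\end{defi}

\begin{rem}\label{rem: symmetry}
The second notion is that of \cite[Definition 1.3]{Moy}. The first one holds whenever $p_\omega$ is even in $\xi$. This is the case in the symmetric models of \cite{Moy}, and the proof given there uses the resulting equality between the actions of an orbit and of its reverse. The wording of that definition only asks that the $q_j$ be even. If $\alpha>1/2$, our definition covers this wording too, since then $p_\omega\circ\iota-p_\omega=\cO(h^{2\alpha})$. If $\alpha\le1/2$, evenness of the $q_j$ alone does not imply GOE statistics, see \S\ref{subsec: ex1}.
\end{rem}

\subsection{Main results}

Assume Conditions \ref{cond: convex}--\ref{cond: bumps}, and that time reversal symmetry is either preserved ($\nu=4$) or strongly broken ($\nu=2$). We consider sequences $(h_n,L_n,\Lambda_n)$ with
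\begin{equation}\label{eq: regime}
h_n\to0,\qquad\Lambda_n\to\infty,\qquad\Lambda_n/L_n\to0,\qquad L_n\le\mathfrak c|\log h_n|,
\end{equation}
that is, $\frac{h}{\mathfrak c|\log h|}\le\eta\ll\delta E\ll h$. In the three theorems below, $\mathfrak c\in(0,\mathfrak c_0]$ is small enough in terms of $\alpha$, $\beta$ and the flow. The first two are \cite[Theorems 1.4 and 1.7]{Moy}.

\begin{thm}[Gaussian spectral fluctuations]\label{thm: scalar}
There are measurable sets $B_n\subset\Omega_{h_n}$ with $\Prob_\omega(B_n)\to1$ such that, for $\mathcal Z\sim\mathcal N(0,\Sigma^2)$,
\[\sup_{\omega\in B_n}\ \sup_{x\in\R}\ \big|\Prob_\lambda(\widetilde N(\omega,\lambda)\le x)-\Prob(\mathcal Z\le x)\big|\longrightarrow0.\]
\end{thm}

We give $C^\infty(\R)$ the topology of locally uniform convergence of all derivatives.

\begin{thm}[Convergence to a Gaussian random field]\label{thm: field}
There are measurable sets $B_n\subset\Omega_{h_n}$ with $\Prob_\omega(B_n)\to1$ such that, for every choice of $\omega_n\in B_n$, the functions $\widetilde N(\omega_n,\lambda+\cdot)$, with $\lambda$ uniform on $[-\Lambda_n,\Lambda_n]$, converge in law to $\mathfrak f$ in $C^\infty(\R)$.
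\end{thm}

In \cite{Moy} these functions are cut off to intervals $[-b_n,b_n]$ with $b_n\to\infty$. This makes no difference to convergence in $C^\infty(\R)$.

\subsection{Ensemble fluctuations}

The proof also describes the fluctuations in $\omega$ at a fixed energy.

\begin{thm}\label{thm: ensemble}
If time reversal symmetry is strongly broken, assume that the orbits in \eqref{eq: cover} also satisfy
\begin{equation}\label{eq: even part}\sum_j\Big|\int_\gamma(q_j+q_j\circ\iota)\Big|\ge c_0T_\gamma.\end{equation}
Then, in both symmetry classes, $\widetilde N(\omega,\cdot)$ converges in law under $\Prob_\omega$ to $\mathfrak f$ in $C^\infty(\R)$.
\end{thm}

This is stated in \cite[Theorem 1.8]{Moy} without \eqref{eq: even part}. We show in \S\ref{subsec: ex2} that some such hypothesis is needed. It is not used in Theorems \ref{thm: scalar} and \ref{thm: field}.

\subsection{Related works}

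\subsubsection{Random Schr\"odinger operators}
We take from Moy the geometric idea that periodic orbits cross transversally on $M$, so that most bumps met by one orbit are met by no other \cite[Proposition 2.7 and Lemmas 3.3--3.5]{Moy}. He uses it to integrate by parts once for each orbit in a tuple. He then classifies the tuples that occur in a moment of arbitrary order, for each symmetry class in turn, and obtains the random field by a net argument \cite[\S\S3--6]{Moy}. That method also gives rates of convergence for the moments, which we do not pursue.

The integration by parts in $\omega$ goes back to Ingremeau and Vogel \cite[Proposition 9.2]{IV}, who studied the propagation of Lagrangian states. They too rely on independence and a central limit theorem. They obtain independence by modifying the random variables, and for random potentials they assume $\beta>1-\alpha$. We obtain it by conditioning, which introduces no error and no restriction on $(\alpha,\beta)$.

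\subsubsection{Random trigonometric sums}
After conditioning, Theorems \ref{thm: scalar} and \ref{thm: field} resemble the central limit theorem of Salem and Zygmund \cite{SZ} and its functional version by Angst and Poly \cite{AP}. As in those works, we evaluate the sum at two independent random points. This device is also known as Hoeffding's trick, see \cite{Hoeffding} and \cite[Lemma 4.1]{DZ}.

\subsubsection{Random surfaces}
Smooth statistics of GOE or GUE type were found earlier for Weil--Petersson surfaces \cite{Rudnick,RW} and for random covers \cite{Naud,MoyCovers}. Further references are given in \cite{Moy}.

\subsection{Overview of the proof}

Let $\cP$ be the set of periodic orbits of $\Phi^t$ on $\Sigma_E$, repetitions included. For $\gamma\in\cP$, let $T_\gamma^\sharp$ be the primitive period and $P_\gamma$ the linearized Poincar\'e map. Set
\[D_\gamma:=|\det(I-P_\gamma)|,\qquad a_\gamma:=\frac{T_\gamma^\sharp}{LD_\gamma^{1/2}}\,\widehat f\Big(-\frac{T_\gamma}L\Big).\]
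Like \cite{Moy}, we start from the following deterministic trace formula.

\begin{prop}[{\cite[Theorem 1.1]{MoyTrace}}]\label{prop: trace}
Assume Conditions \ref{cond: convex}--\ref{cond: bumps} and \eqref{eq: regime}, with $\mathfrak c$ small enough. As $\delta$ goes from $0$ to $h^\alpha$, each $\gamma\in\cP$ of period at most $L$ deforms continuously, through periodic orbits of $p_{\delta,\omega}$ of energy $E$, into an orbit $\gamma_\omega$. With $S_\omega(\gamma):=\oint_{\gamma_\omega}\xi\,\dd x$, one has
\[N(\omega,\mu)=W_\omega+2\operatorname{Re}\sum_{\gamma\in\cP}a_\gamma\,\ee^{\ii S_\omega(\gamma)/h}\,\ee^{\ii\mu T_\gamma/L}+R(\omega,\mu).\]
Here $W_\omega$ does not depend on $\mu$, and for each $\ell\ge0$, $\partial_\mu^\ell R\to0$ uniformly in $\omega\in\Omega_h$ and $|\mu|\le2\Lambda$.
\end{prop}

This is the cited theorem for the test functions $\partial_\mu^\ell f(\cdot-\mu)$, with positive and negative periods grouped together. The leading term of its Weyl expansion is $W_\omega$. Since $\dim M=2$, the term of index $k\ge1$ is $\cO(L^{-1-k}(1+|\mu|)^k)$ and goes into $R$. The Maslov indices vanish by \cite{PP}. The sign convention in the argument of $\widehat f$ will play no role.

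The proof has three steps. In \S\ref{sec: dynamics} we show that an orbit shares at most $\ee^{CL}$ bumps with all the other orbits, its reverse excepted. In \S\ref{sec: cancellations} we freeze the variables $\omega_j$ attached to shared bumps. The contributions of the orbits become exactly independent, and the remaining variables still make each phase oscillate. Only the first variation of the action is needed for this. In \S\ref{sec: field} we apply the central limit theorem in two independent energy windows.

No result of \cite{Moy} is used in the proofs of the theorems. Besides the trace formula, we quote only Proposition \ref{prop: dynamics}, on the unperturbed flow, whose content is also taken from the literature in \cite{Moy}.

\subsection{Notation}

We drop the index $n$, which is assumed large, and all limits are taken along \eqref{eq: regime}. Estimates are uniform in $\omega$ and in the orbits involved. Both $A\lesssim B$ and $A=\cO(B)$ mean that $|A|/B$ is bounded. We write
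\[A=\tO(B)\qquad\text{if}\qquad A=\cO(\ee^{CL}B)\]
for a constant $C$ that depends only on the flow. Since $\ee^{CL}\le h^{-C\mathfrak c}$ and finitely many such constants occur, we can fix $\mathfrak c$ so that every term $\tO(h^a)$ with $a>0$ met below tends to $0$.

\section{Dynamical preliminaries}\label{sec: dynamics}

\begin{prop}\label{prop: dynamics}
Conditions \ref{cond: convex} and \ref{cond: anosov} imply the following.
\begin{enumerate}
\item \emph{(\cite{PP})} One has $E>\max_xp(x,0)$.
\item \emph{(\cite[Lemma 9]{Schenck})} Distinct primitive orbits of period at most $L$ lie at distance at least $c\ee^{-CL}$ in $\Sigma_E$, for some constants $c,C>0$.
\item \emph{(Sum rule \cite{HO,Parry}, in the form of \cite[Theorem 5.1 and Lemma 5.2]{MoyCovers})} For $\varphi\in C^\infty_{\rm comp}(\R)$,
\[\frac1L\sum_{\gamma\ \mathrm{primitive}}\frac{T_\gamma}{D_\gamma}\,\varphi\Big(\frac{T_\gamma}L\Big)\underset{L\to\infty}{\longrightarrow}\int_0^\infty\varphi(t)\,\dd t.\]
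\end{enumerate}
\end{prop}

By (1) and convexity, each fiber of $\Sigma_E$ is a closed curve of positive curvature around the origin. Hence the Gauss map
\begin{equation}\label{eq: gauss}\Sigma_E\to SM,\qquad(x,\xi)\mapsto(x,\partial_\xi p/|\partial_\xi p|)\end{equation}
is a diffeomorphism onto the unit tangent bundle, which turns $\iota$ into $v\mapsto-v$. The projections of trajectories to $M$ have speed bounded above and below, and bounded curvature.

Since $\iota\Phi^t\iota=\Phi^{-t}$, each orbit $\gamma$ has a reverse $\gamma^{-1}:=\iota(\gamma)$, whose Poincar\'e map is conjugate to $P_\gamma^{-1}$. As $\det P_\gamma=1$, we get $a_{\gamma^{-1}}=a_\gamma$. Also $\gamma^{-1}\neq\gamma$: if $\iota\rho=\Phi^t\rho$, then $\iota$ fixes $\Phi^{t/2}\rho$, which (1) forbids.

Let $\cP_L$ consist of one orbit from each pair $\{\gamma,\gamma^{-1}\}$ of primitive orbits with $T_0\le T_\gamma\le L$. By (2) and a volume count, $\#\cP_L=\tO(1)$.

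\subsection{Equidistribution of periods}

For primitive $\gamma$, put $t_\gamma:=T_\gamma/L$ and $w_\gamma:=t_\gamma D_\gamma^{-1/2}$. The expanding eigenvalue $u$ of $P_\gamma$ satisfies $|u|\ge\ee^{2cT_\gamma}$ for some $c>0$, and periods are bounded below. So $D_{\gamma^k}=|u|^k|1-u^{-k}|^2$ is comparable to $|u|^k$, and
\begin{equation}\label{eq: weights}
w_\gamma\lesssim L^{-1},\qquad|a_{\gamma^k}|\lesssim w_\gamma\,\ee^{-c(k-1)T_\gamma}\quad(k\ge1).
\end{equation}

\begin{lem}\label{lem: measure}
The measures $\sigma_L:=\sum_{\gamma\in\cP_L}w_\gamma^2\,\delta_{t_\gamma}$ converge weakly to $\frac12t\,\dd t$ on $[0,1]$. Moreover,
\[\sum_{\gamma\in\cP_L}w_\gamma^2=\cO(1),\qquad\zeta:=\sup_{s\in\R}\sum_{\gamma\in\cP_L}w_\gamma^2\min\Big(1,\frac1{\Lambda|t_\gamma-s|}\Big)\longrightarrow0.\]
\end{lem}

\begin{proof}
The first two claims follow from the sum rule applied to $t\varphi(t)$. The limit has no atom, so the distribution functions converge uniformly. For fixed $r>0$, the terms with $|t_\gamma-s|\le r$ therefore contribute at most $r+o(1)$, uniformly in $s$. The others contribute $\cO(1/(\Lambda r))$. Hence $\limsup\zeta\le r$.
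\end{proof}

\subsection{Separation of periodic orbits on the base}

Let $J(\gamma)=J(\gamma^{-1})$ be the set of $j\in J_h$ such that $x_j$ lies within $2h^\beta$ of the projection of $\gamma$ to $M$.

\begin{lem}\label{lem: bumps}
For distinct $\gamma,\gamma'\in\cP_L$ and for $j\in J_h$,
\[\#J(\gamma)=\tO(h^{-\beta}),\qquad\int_{\gamma^{\pm1}}q_j=\tO(h^\beta),\qquad\#\big(J(\gamma)\cap J(\gamma')\big)=\tO(1).\]
\end{lem}

\begin{proof}
\textbf{1.} By bounded overlap and a comparison of areas, a ball of radius $3h^\beta$ contains $\cO(1)$ centers $x_j$. So a curve of length $l$ passes within $2h^\beta$ of $\cO(1+lh^{-\beta})$ centers, which gives the first bound. An arc of unit length and bounded curvature meets a ball of radius $h^\beta$ in a set of length $\cO(h^\beta)$, which gives the second.

\textbf{2.} Parametrize the projections of $\gamma$ and $\gamma'$ by arc length, as $x(t)$ and $y(s)$. By Proposition \ref{prop: dynamics}(2) and \eqref{eq: gauss}, the points $(x(t),\dot x(t))$ and $(y(s),\pm\dot y(s))$ of $SM$ are always at distance at least $\kappa:=\ee^{-CL}$, for a suitable $C$. Cut both curves into $\tO(1)$ arcs of length at most $\kappa^2$, and fix one arc of each.

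Suppose that $d(x(t),y(s))\le4h^\beta$ and $d(x(t+u),y(s+u'))\le4h^\beta$, all four points lying on these two arcs. Work in a chart. As $h^\beta=o(\kappa)$, the lines spanned by $\dot x(t)$ and $\dot y(s)$ make an angle $\gtrsim\kappa$. Taylor's formula then yields
\[\kappa(|u|+|u'|)\lesssim|u\dot x(t)-u'\dot y(s)|\lesssim h^\beta+u^2+u'^2\le h^\beta+\kappa^2(|u|+|u'|),\]
whence $|u|\lesssim h^\beta/\kappa$. The centers within $2h^\beta$ of both arcs thus lie within $2h^\beta$ of a single subarc of length $\cO(h^\beta/\kappa)$. By Step 1 there are $\cO(1/\kappa)$ of them. Summing over the pairs of arcs gives the third bound.
\end{proof}

\section{Independence of periodic orbits}\label{sec: cancellations}

For $\gamma\in\cP_L$ and $k\ge1$, set
\[I(\gamma):=J(\gamma)\setminus\bigcup_{\gamma'\in\cP_L\setminus\{\gamma\}}J(\gamma'),\qquad Z_{\gamma,k}:=\ee^{\ii kS_\omega(\gamma)/h}+\ee^{\ii kS_\omega(\gamma^{-1})/h}.\]
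The sets $I(\gamma)$ are deterministic and disjoint. We call $\omega_j$ \emph{frozen} if $j$ lies in none of them, and we write $\Ex_*$ for the expectation over the other variables. From now on, all estimates are uniform in the frozen variables.

\begin{prop}\label{prop: independence}
Let $\varepsilon:=\min(\alpha-2\beta,\,1-\alpha-\beta/2)>0$. For any value of the frozen variables, the sequences $(Z_{\gamma,k})_{k\ge1}$, $\gamma\in\cP_L$, are independent. Uniformly in $\gamma$ and $k$,
\[\Ex_*[Z_{\gamma,k}]=\tO(h^\varepsilon),\qquad\Ex_*\big[|Z_{\gamma,1}|^2\big]=\nu+o(1).\]
Under the hypotheses of Theorem \ref{thm: ensemble}, one also has $\Ex_*[Z_{\gamma,1}^2]=o(1)$.
\end{prop}

We first need to know how the actions depend on $\omega$. The next lemma is standard perturbation theory (compare \cite{MoyTrace}), and we include its proof.

\begin{lem}\label{lem: continuation}
Let $\tilde p$ be a smooth Hamiltonian with $\|\tilde p-p\|_{C^k}\lesssim h^{\alpha-k\beta}$ for $k=0,1,2$, on a fixed neighborhood of $\Sigma_E$. Near each $\gamma\in\cP$ with $T_\gamma\le L$ there is a locally unique periodic orbit $\tilde\gamma$ of $\tilde p$ with energy $E$, and
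\begin{equation}\label{eq: close}
|T_{\tilde\gamma}-T_\gamma|+\sup_{0\le t\le L+1}d(\tilde\gamma(t),\gamma(t))=\tO(h^{\alpha-\beta}).
\end{equation}
If $\tilde p$ is a $C^1$ function of a parameter $s$, then so is $\tilde\gamma$, and
\begin{equation}\label{eq: variation}
\partial_s\oint_{\tilde\gamma}\xi\,\dd x=-\int_{\tilde\gamma}\partial_s\tilde p.
\end{equation}
\end{lem}

\begin{proof}
By Gronwall's lemma, up to time $L+1$ the flow $\widetilde\Phi^t$ of $\tilde p$ differs from $\Phi^t$ by $\tO(h^{\alpha-\beta})$ in $C^0$ and by $\tO(h^{\alpha-2\beta})$ in $C^1$. Take flow box coordinates $(\tau,y,e)\in\R\times\R^2\times\R$ centered at $\gamma(0)$, in which $\Phi^t$ translates $\tau$ and $e=p-E$. For $z=(t,y,e)$ and $\rho=(0,y,e)$, let
\[F_{\tilde p}(z):=\Big((\tau,y)\big(\widetilde\Phi^{T_\gamma+t}\rho\big)-(0,y),\ \tilde p(\rho)-E\Big)\in\R^4.\]
Since $\tilde p$ is conserved and $\partial_e\tilde p>0$, the zeros of $F_{\tilde p}$ correspond to periodic points of energy $E$.

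The matrix $A:=\dd F_p(0)$ is block triangular with diagonal blocks $1$, $P_\gamma-I$, $1$. So $|\det A|=D_\gamma\gtrsim1$, and both $\|F_p\|_{C^2}$ and $\|A^{-1}\|$ are $\tO(1)$. The map $z\mapsto z-A^{-1}F_{\tilde p}(z)$ therefore has differential $\tO(|z|+h^{\alpha-2\beta})$, and it moves the origin by $\tO(h^{\alpha-\beta})$. It is a $\frac12$-contraction of a ball $|z|\le\ee^{-CL}$. Its fixed point is $\tO(h^{\alpha-\beta})$, which gives \eqref{eq: close}, and is $C^1$ in $s$ by the implicit function theorem.

Finally, Hamilton's equations and the identity $\tilde p|_{\tilde\gamma}=E$ give
\[\partial_s\oint_{\tilde\gamma}\xi\,\dd x=\oint_{\tilde\gamma}(\partial_s\xi\,\dd x-\partial_sx\,\dd\xi)=\int_{\tilde\gamma}\dd\tilde p(\partial_s\tilde\gamma)=-\int_{\tilde\gamma}\partial_s\tilde p.\qedhere\]
\end{proof}

The lemma applies to all the $p_{\delta,\omega}$. By local uniqueness, it produces the orbits $\gamma_\omega$ of Proposition \ref{prop: trace}, and $S_\omega(\gamma^k)=kS_\omega(\gamma)$ when $kT_\gamma\le L$.

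\begin{lem}\label{lem: actions}
Let $\gamma\in\cP$ have period at most $L$.
\begin{enumerate}
\item $S_\omega(\gamma)$ depends only on the variables $\omega_j$ with $j\in J(\gamma)$.
\item For $v\in[-1,1]^{J_h}$, one has $v\cdot\nabla_\omega S_\omega(\gamma)=-h^\alpha\big(\int_\gamma q_v+\tO(h^{\alpha-2\beta})\big)$.
\item If time reversal symmetry is preserved, then $S_\omega(\gamma^{-1})-S_\omega(\gamma)=o(h)$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq: close} and $\alpha>2\beta$, the projection of $\gamma_\omega$ stays within $o(h^\beta)$ of that of $\gamma$. So $\gamma_\omega$ misses the support of $\partial_{\omega_j}p_\omega$ when $j\notin J(\gamma)$, and \eqref{eq: variation} gives (1).

Taylor's formula in $\delta$ and bounded overlap give $v\cdot\nabla_\omega p_\omega=h^\alpha q_v+\cO(h^{2\alpha})$ near $\Sigma_E$. There $q_v$ is bounded and has Lipschitz constant $\cO(h^{-\beta})$. By \eqref{eq: close}, its integrals over $\gamma_\omega$ and $\gamma$ differ by $\tO(h^{\alpha-2\beta})$, and \eqref{eq: variation} gives (2).

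For (3), apply \eqref{eq: variation} to $\tilde p=(1-s)p_\omega+s\,p_\omega\circ\iota$. The action has derivative $o(Lh/|\log h|)=o(h)$, and equals $S_\omega(\gamma)$ at $s=0$. At $s=1$ the orbit is the reverse of $(\gamma^{-1})_\omega$, by local uniqueness, so its action is $S_\omega(\gamma^{-1})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: independence}]
\textbf{1.} By Lemma \ref{lem: actions}(1), $Z_{\gamma,k}$ depends only on the frozen variables and on $(\omega_j)_{j\in I(\gamma)}$. This proves independence.

\textbf{2.} Let $\Theta$ be $S_\omega(\gamma)$ or $S_\omega(\gamma^{-1})$. We also allow the difference of these actions if \eqref{eq: broken} holds, and their sum if \eqref{eq: even part} holds. We claim that
\begin{equation}\label{eq: oscillation}\Ex_*\big[\ee^{\ii k\Theta/h}\big]=\tO(h^\varepsilon)\qquad(k\ge1).\end{equation}
Let $\theta_j$ be the same combination of $\int_\gamma q_j$ and $\int_{\gamma^{-1}}q_j=\int_\gamma q_j\circ\iota$. In each case $\sum_j|\theta_j|\ge c_0T_0$, and $\theta_j=0$ outside $J(\gamma)$. Lemma \ref{lem: bumps} and the bound $\#\cP_L=\tO(1)$ show that $\#(J(\gamma)\setminus I(\gamma))=\tO(1)$ and $\theta_j=\tO(h^\beta)$. Hence
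\[\vartheta:=\sum_{j\in I(\gamma)}|\theta_j|\ge c_0T_0-\tO(h^\beta)\gtrsim1.\]
Take $v_j=\operatorname{sgn}\theta_j$ on $I(\gamma)$ and $v_j=0$ elsewhere. By Lemma \ref{lem: actions}(2), $v\cdot\nabla_\omega\Theta=-h^\alpha(\vartheta+\tO(h^{\alpha-2\beta}))$. Integrating by parts once,
\[\frac{\ii k}h\,\Ex_*\big[(v\cdot\nabla_\omega\Theta)\,\ee^{\ii k\Theta/h}\big]=-\Ex_*\Big[\ee^{\ii k\Theta/h}\sum_{j\in I(\gamma)}v_j\frac{\psi'}{\psi}(\omega_j)\Big].\]
As $\psi\ge0$, we have $\psi'^2\le2\|\psi''\|_\infty\psi$. So the independent variables $\frac{\psi'}\psi(\omega_j)$ are centered and have finite variance. By Cauchy--Schwarz, the right-hand side is $\cO((\#I(\gamma))^{1/2})=\tO(h^{-\beta/2})$. Therefore
\[\vartheta\,\Ex_*\big[\ee^{\ii k\Theta/h}\big]=\tO\big(h^{\alpha-2\beta}+h^{1-\alpha-\beta/2}\big),\]
which is \eqref{eq: oscillation}.

\textbf{3.} The bound on $\Ex_*[Z_{\gamma,k}]$ follows at once. If the symmetry is preserved, then $Z_{\gamma,1}=2\ee^{\ii S_\omega(\gamma)/h}+o(1)$ by Lemma \ref{lem: actions}(3). So $|Z_{\gamma,1}|^2=4+o(1)$, and $\Ex_*[Z_{\gamma,1}^2]=o(1)$ by \eqref{eq: oscillation}. If it is strongly broken, apply \eqref{eq: oscillation} to
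\[|Z_{\gamma,1}|^2=2+2\operatorname{Re}\ee^{\ii(S_\omega(\gamma)-S_\omega(\gamma^{-1}))/h}\]
and, under \eqref{eq: even part}, to $Z_{\gamma,1}^2=Z_{\gamma,2}+2\ee^{\ii(S_\omega(\gamma)+S_\omega(\gamma^{-1}))/h}$.
\end{proof}

\section{Convergence to a Gaussian random field}\label{sec: field}

In this section, sums over $\gamma$ run over $\cP_L$. We group each primitive orbit with its reverse and their repetitions:
\[X_\gamma(\mu):=2\operatorname{Re}\sum_{1\le k\le1/t_\gamma}a_{\gamma^k}Z_{\gamma,k}\,\ee^{\ii kt_\gamma\mu},\qquad X:=\sum_\gamma X_\gamma,\qquad\widetilde X:=X-\Ex_\lambda[X(\lambda)].\]
The finitely many primitive orbits of period less than $T_0$, with their repetitions, contribute $\cO(1/L)$ to the trace formula and to its derivatives, by \eqref{eq: weights}. So every derivative of $\widetilde N(\omega,\cdot)-\widetilde X$ tends to $0$, uniformly in $\omega$ and on $[-2\Lambda,2\Lambda]$. It is therefore enough to prove Theorems \ref{thm: field} and \ref{thm: ensemble} for $\widetilde X$.

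Given the frozen variables, the functions $X_\gamma$ are independent. By \eqref{eq: weights} and Proposition \ref{prop: independence}, for every $\ell\ge0$,
\begin{equation}\label{eq: summands}
\sup_\mu|X_\gamma^{(\ell)}(\mu)|\lesssim w_\gamma,\qquad\sum_\gamma\sup_\mu\big|\Ex_*[X_\gamma^{(\ell)}(\mu)]\big|=\tO(h^\varepsilon)=o(1).
\end{equation}

\subsection{The covariance}

Let $\lambda_1,\lambda_2$ be two copies of $\lambda$, independent of each other and of $\omega$. Put
\[\mathcal K(\mu,\mu'):=\sum_\gamma\Ex_*[X_\gamma(\mu)X_\gamma(\mu')].\]

\begin{lem}\label{lem: covariance}
Fix $\mu,\mu'\in\R$ and $b,b'\in\{1,2\}$. Then $\mathcal K(\lambda_b+\mu,\lambda_{b'}+\mu')\to\mathbf 1_{b=b'}K(\mu,\mu')$ in mean square with respect to $(\lambda_1,\lambda_2)$.
\end{lem}

\begin{proof}
By \eqref{eq: weights}, the terms with $k\ge2$ contribute $\cO(\sum_\gamma w_\gamma^2\ee^{-cLt_\gamma})$ to $\mathcal K$. This is $\cO(\zeta)$, since $L\ge\Lambda$. Hence, uniformly in $s,s'\in\R$,
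\begin{equation}\label{eq: covariance}
\begin{aligned}
\mathcal K(s,s')={}&2\operatorname{Re}\sum_\gamma|a_\gamma|^2\,\Ex_*\big[|Z_{\gamma,1}|^2\big]\,\ee^{\ii t_\gamma(s-s')}\\
&+2\operatorname{Re}\sum_\gamma a_\gamma^2\,\Ex_*\big[Z_{\gamma,1}^2\big]\,\ee^{\ii t_\gamma(s+s')}+o(1).
\end{aligned}
\end{equation}
Take $s=\lambda_b+\mu$ and $s'=\lambda_{b'}+\mu'$. If $b=b'$, Proposition \ref{prop: independence} and Lemma \ref{lem: measure} show that the first term is
\[2\nu\int|\widehat f(t)|^2\cos(t(\mu-\mu'))\,\dd\sigma_L(t)+o(1)=K(\mu,\mu')+o(1).\]
There remain the second sum and, if $b\neq b'$, the first. Each has the form $\sum_\gamma c_\gamma\ee^{\ii rt_\gamma\lambda_b}$, where $r\in\{1,2\}$ and $c_\gamma=\cO(w_\gamma^2)$ does not depend on $\lambda_b$. As in Wiener's lemma, its mean square over $\lambda_b$ is
\[\sum_{\gamma,\gamma'}c_\gamma\overline{c_{\gamma'}}\,\operatorname{sinc}\big(r\Lambda(t_\gamma-t_{\gamma'})\big)=\cO(\zeta)=o(1),\]
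where $\operatorname{sinc}x=\frac{\sin x}x$.
\end{proof}

\subsection{Two independent energy windows}

\begin{prop}\label{prop: two windows}
When $\omega,\lambda_1,\lambda_2$ are all random, the pair $\big(\widetilde X(\lambda_1+\cdot),\widetilde X(\lambda_2+\cdot)\big)$ converges in law in $C^\infty(\R)^2$ to a pair $(\mathfrak f_1,\mathfrak f_2)$ of independent copies of $\mathfrak f$.
\end{prop}

\begin{proof}
\textbf{1.} \emph{Centering.} Averaging the exponentials gives $|\Ex_\lambda[X_\gamma(\lambda)]|\lesssim w_\gamma\min(1,1/(\Lambda t_\gamma))$. By independence and \eqref{eq: summands},
\[\Ex_*\big[(\Ex_\lambda[X(\lambda)])^2\big]\lesssim\zeta+o(1)\longrightarrow0.\]
We may thus replace $\widetilde X$ by $X$.

\textbf{2.} \emph{Tightness.} In the same way, $\Ex_*[X^{(\ell)}(\mu)^2]\lesssim\sum_\gamma w_\gamma^2+o(1)=\cO(1)$, uniformly in $\mu\in\R$. So each Sobolev norm of $X(\lambda_b+\cdot)$ on a fixed interval has bounded second moment. By Markov's inequality, with probability as close to $1$ as we like, all the norms $H^\ell([-\ell,\ell])$, $\ell\ge1$, are bounded by constants independent of $n$. Such bounds define a relatively compact subset of $C^\infty(\R)$.

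\textbf{3.} \emph{Finite-dimensional laws.} Fix finitely many real numbers $u_i,\mu_i$ and indices $b_i\in\{1,2\}$. Put $U_\gamma:=\sum_iu_iX_\gamma(\lambda_{b_i}+\mu_i)$. As $|U_\gamma|\lesssim w_\gamma$, Taylor's formula gives
\[\Ex_*[\ee^{\ii U_\gamma}]=\exp\big(-\tfrac12\Ex_*[U_\gamma^2]\big)+\cO\big(|\Ex_*[U_\gamma]|+w_\gamma^3\big).\]
These errors sum to $o(1)$, by \eqref{eq: summands} and because $\sum_\gamma w_\gamma^3\lesssim1/L$. Now use independence, and the inequality $|\prod z_\gamma-\prod z'_\gamma|\le\sum|z_\gamma-z'_\gamma|$ for points of the unit disk. Uniformly in $\lambda_1,\lambda_2$, we get
\[\Ex_*\big[\ee^{\ii\sum_\gamma U_\gamma}\big]=\exp\Big(-\frac12\sum_{i,i'}u_iu_{i'}\,\mathcal K(\lambda_{b_i}+\mu_i,\lambda_{b_{i'}}+\mu_{i'})\Big)+o(1).\]
The double sum is nonnegative. By Lemma \ref{lem: covariance}, it converges in probability to the variance of $\sum_iu_i\mathfrak f_{b_i}(\mu_i)$. Averaging over $\lambda_1,\lambda_2$ and the frozen variables, we obtain convergence of the characteristic functions. Together with tightness, this proves the proposition.
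\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm: field}]
Let $F:C^\infty(\R)\to\R$ be bounded and continuous, and let $G=F-\Ex[F(\mathfrak f)]$. By Proposition \ref{prop: two windows},
\[\Ex_\omega\Big[\big(\Ex_\lambda[G(\widetilde X(\lambda+\cdot))]\big)^2\Big]=\Ex\big[G(\widetilde X(\lambda_1+\cdot))\,G(\widetilde X(\lambda_2+\cdot))\big]\longrightarrow\Ex[G(\mathfrak f)]^2=0.\]
As $C^\infty(\R)$ is separable and metrizable, convergence in law can be tested on one sequence of continuous functions $F_i$ with $|F_i|\le1$ \cite[Chapter II, \S6]{Parthasarathy}. Set
\[d_n(\omega):=\sum_{i\ge1}2^{-i}\,\big|\Ex_\lambda[F_i(\widetilde X(\lambda+\cdot))]-\Ex[F_i(\mathfrak f)]\big|.\]
Then $e_n:=\Ex_\omega[d_n]\to0$. The set $B_n:=\{d_n\le\sqrt{e_n}\}$ has probability at least $1-\sqrt{e_n}$. If $\omega_n\in B_n$ then $d_n(\omega_n)\to0$, which is the required convergence in law.
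\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: scalar}]
Keep the same sets, and pick $\omega_n\in B_n$ attaining the supremum over $\omega$ within $1/n$. Evaluating at $\mu=0$ in Theorem \ref{thm: field} shows that $\widetilde N(\omega_n,\lambda)$ converges in law to $\mathcal Z$. As $\Sigma^2>0$, the limit has no atom, so the distribution functions converge uniformly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: ensemble}]
By Proposition \ref{prop: independence}, the second sum in \eqref{eq: covariance} is now $o(1)$. So $\mathcal K(\mu,\mu')\to K(\mu,\mu')$ for fixed $\mu,\mu'$. The proof of Proposition \ref{prop: two windows} applies with a single window and with $\lambda_1$ replaced by $0$.
\end{proof}

\section{Two examples concerning time reversal}

These examples explain the form of the symmetry hypotheses. They are not needed for the proofs above. In both, $M$ is a hyperbolic surface, $p=|\xi|_g^2$ and $E=1$.

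\subsection{Symmetry broken at second order}\label{subsec: ex1}

Let $\alpha\le1/2$, and let $\mathbf A$ be a closed $1$-form whose periods are integers, not all even. Take potentials $q_j(x)$ as in Condition \ref{cond: bumps}, and
\[p_{\delta,\omega}=\big|\xi-\tfrac\pi2\delta^2\mathbf A\big|_g^2+\delta q_\omega(x).\]
The $q_j$ are even in $\xi$. Translation by $\frac\pi2\delta^2\mathbf A$ in the fibers is symplectic and conjugates $p_{\delta,\omega}$ to an even Hamiltonian, so $S_\omega(\gamma)-S_\omega(\gamma^{-1})=\pi h^{2\alpha}\oint_\gamma\mathbf A$. Choose $h_n\to0$ so that $h_n^{2\alpha-1}$ is an odd integer. Then $|Z_{\gamma,1}|^2$ equals $4$ if $\oint_\gamma\mathbf A$ is even, and $0$ otherwise.

On the double cover defined by $\mathbf A$ modulo $2$, a primitive geodesic of the first kind has two lifts of the same length. One of the second kind has a single lift of twice the length, and such lifts are negligible in the sum rule. The sum rule on the cover thus shows that the first kind carries half of the limit of $\sigma_L$. The argument of \S\ref{sec: field} now gives the GUE field, as announced in Remark \ref{rem: symmetry}.

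\subsection{Odd perturbations at a fixed energy}\label{subsec: ex2}

Let $\alpha=\frac34$, $\beta=\frac18$ and $p_{\delta,\omega}=p+\delta q_\omega$. Take the $q_j$ odd in $\xi$ and satisfying Condition \ref{cond: bumps}, as in the magnetic model of \cite{Moy}. Then \eqref{eq: broken} holds and \eqref{eq: even part} fails. Integrating Lemma \ref{lem: actions}(2) along the segment from $0$ to $\omega$ gives
\[S_\omega(\gamma^{\pm1})=S_0(\gamma)\mp h^\alpha\int_\gamma q_\omega+\tO(h^{5/4}),\]
where $S_0(\gamma)$ is the unperturbed action.

Let $L_n=n$ and $\Lambda_n=\sqrt n$. By Dirichlet's approximation theorem, there is $h_n\le\ee^{-n^2}$ such that $|\ee^{\ii S_0(\gamma)/h_n}-1|\le\ee^{-n^2}$ for all $\gamma\in\cP$ of period at most $n$. Then $\operatorname{Im}Z_{\gamma,k}=\cO(\ee^{Cn-n^2/4})$ whenever $kT_\gamma\le n$. If $f$ is even, the $a_\gamma$ are real, and so $\widetilde N(\omega,1)-\widetilde N(\omega,-1)\to0$ uniformly in $\omega$. But $\mathfrak f(1)-\mathfrak f(-1)$ has positive variance, so the conclusion of Theorem \ref{thm: ensemble} fails. A similar dependence of the ensemble variance on the energy occurs for random covers \cite[Theorem 1.1(ii)]{MoyCovers}.

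\end{document}
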